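\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\SL}{\operatorname{SL}}

\title[Two-parameter families without negative curves]{Two-parameter families of blown-up toric surfaces without negative curves}
\author{Claude}
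\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many two-parameter families of rational triangles whose toric surfaces, blown up at a general point, have no negative curve in characteristic zero. The result holds for every member of these families, with no arithmetic condition on the parameters. As a consequence, for every sufficiently large $n$, Nagata's inequality holds at the points of some subgroup of order $n^2$ of the torus in $\PP^2$. The proof compares the reductions of a hypothetical negative curve modulo two different primes.
\end{abstract}

\maketitle

\section{Introduction}

A rational triangle $\Delta\subseteq\RR^2$ defines a projective toric surface $X_\Delta$ of Picard number one. Let $X=\Bl_eX_\Delta$ be its blowup at the identity $e=(1,1)$ of the torus $T$, with exceptional curve $E$. A \emph{negative curve} in $X$ is an irreducible curve other than $E$ whose self-intersection is at most zero. The cone of curves of $X$ is closed exactly when such a curve exists. Up to scaling and translation, a triangle is determined by its three slopes. We find infinitely many surfaces in this three-dimensional space along which negative curves do not exist.

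\begin{theorem}\label{thm-main}
Let $m=2k+1$ be a prime with $m\equiv 11\pmod{72}$. Let $\Delta$ be the triangle bounded by three lines that pass through the points
\[ (-k,0),\qquad (2,2k-3),\qquad (k+1,-1) \]
and have rational slopes
\[ s_1>2,\qquad -2<s_2<-3/2,\qquad -1/m<s_3<0, \]
respectively. If $\Delta$ has area $m^2/2$, then $X=\Bl_eX_\Delta$ has no negative curve over any algebraically closed field of characteristic $0$.
\end{theorem}

For each of the primes $m=11,83,227,\ldots$, the area condition defines a nonempty surface in the space of slopes, and rational points are dense on it (Lemma~\ref{lem-param}). These families are large enough to contain quotients of $\PP^2$ by groups of all but finitely many square orders.

\begin{theorem}\label{thm-nagata}
For every sufficiently large integer $n$, the torus of $\PP^2_{\mathbb C}$ has a subgroup $G$ of order $n^2$ such that $\Bl_e(\PP^2/G)$ has no negative curve. Every curve $Z\subseteq\PP^2$ then satisfies
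\begin{equation}\label{eq-nagata}
\deg Z>\frac1n\sum_{g\in G}\mult_gZ.
\end{equation}
When $n$ is prime, $G$ is cyclic.
\end{theorem}

The first surfaces $X$ without a negative curve were found by Gonz\'alez Anaya, Gonz\'alez and Karu \cite{GGK}. Their triangles have vertices $(\alpha,0)$, $(\alpha+9/7,0)$, $(3,7)$ with $-4/15\le\alpha\le-16/105$. They form a one-parameter family, and the groups that they produce have order $n^2$ with $21\mid n$. The proof in \cite{GGK} rests on two disjoint curves of self-intersection zero that exist in characteristic $2$. These generate a section ring, and a computer calculation is used to show that no element of positive degree lifts to characteristic $0$.

We take from \cite{GGK} the idea of locating the boundary of the cone in positive characteristic and then studying obstructions to lifting. In our situation only one curve $C$ of self-intersection zero is available, and we do not know the section ring. The difficulty is that, even when $C$ does not lift from characteristic $p$, a multiple of $C$ that is divisible by a high power of $p$ might lift. To handle this, we choose triangles for which $C$ exists in both characteristics $2$ and $3$. A general result (Theorem~\ref{thm-mult}) bounds the multiplicity at $e$ of a negative curve, up to a power of $p$, in terms of its reduction mod $p$. Thus characteristic $2$ bounds the power of $3$ that can occur, and a calculation in characteristic $3$ excludes the remaining cases. No computer calculation is needed.

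Several related problems have been solved since \cite{GGK} appeared. Kurano \cite{Kurano} found surfaces $X$ that are not Mori dream spaces in positive characteristic. Laface and Ugaglia \cite{LU} found an irrational Seshadri constant, and a proof of Nagata's conjecture was given in \cite{OpenAI}. The last two results, like Nagata's theorem for a square number of points \cite{Nagata}, concern very general points. They do not apply to the surfaces $X$, which have no moduli, or to the points in \eqref{eq-nagata}, whose coordinates are roots of unity.

The statement that one would most like to have remains open: we do not obtain a surface $X$ whose cone of curves has an irrational boundary ray. The blowup of $\PP(9,10,13)$ is expected to be such a surface \cite{KM}; see also \cite[Questions 6.3 and 6.4]{Castravet}. All our boundary rays are rational. The dimension two in Theorem~\ref{thm-main} cannot be raised without solving this problem. Indeed, a curve of strictly negative self-intersection persists under small changes of the slopes. If the examples were dense in an open set of slopes, then no triangle in that set would have such a curve, and the triangles whose doubled area is not a rational square would have irrational boundary rays.

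In Section~\ref{sec-2} we construct $C$ and choose a minimal negative curve $\Gamma$, assuming that one exists. Section~\ref{sec-3} bounds the multiplicity of the reduction of $\Gamma$. Sections~\ref{sec-4} and~\ref{sec-5} prove the two theorems. Two lemmas that depend on the equation of $C$ are proved in Section~\ref{sec-6}.

Throughout, $\Vol$ denotes twice the area. Characteristic $p$ refers to the field $\overline\FF_p$. We write $W$ for its ring of Witt vectors, and $W_n=W/p^nW$.

\section{The curves $C$ and $\Gamma$}\label{sec-2}

We fix a triangle $\Delta$ as in Theorem~\ref{thm-main}. Note that $k+1=6l$ with $l$ prime to $6$.

\subsection{Weil divisors on $X$}

We use the standard description of divisors on toric surfaces \cite{Fulton}. Let $\Theta$ be a translate of a nonnegative multiple of $\Delta$, such that each of its three bounding lines contains a lattice point, and let $\mu\ge0$ be an integer. The pair $\gamma=(\Theta,\mu)$ defines a Weil divisor class on $X$. Its sections are the Laurent polynomials supported in $\Theta$ that vanish to order at least $\mu$ at $e$. We call $\mu=\mu(\gamma)$ the \emph{multiplicity} of $\gamma$. The class is Cartier at a $T$-fixed point exactly when the corresponding vertex $w$ of $\Theta$ is a lattice point, and then the monomial $\chi^w$ is a local generator. Numerically trivial classes are torsion.

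The surface $X$ and the sheaves $\cO(\gamma)$ are flat over $\ZZ$ and compatible with base change. Over $W_n$ these sheaves are iterated extensions of reflexive sheaves on the special fibre. Hence the regularity of a section can be checked in codimension one. We also have $H^1(X,\cO_X)=0$ over $W_n$.

Let $\delta=(\Delta,m)$. Then $\delta^2=\Vol(\Delta)-m^2=0$. We say that a class lies \emph{on the ray} if it is numerically a positive multiple of $\delta$. The Cartier classes on the ray are the positive multiples of a single class $L_0$, which does not depend on the field.

\subsection{The curve $C$}

Let $Q$ be the quadrilateral with vertices
\[ v_1=(-k,0),\quad v_2=(0,2k),\quad v_3=(2,2k-3),\quad v_4=(k+1,-1). \]
It has $\Vol(Q)=m^2-2$. The edges $v_1v_2$, $v_2v_3$, $v_3v_4$, $v_4v_1$ have lattice lengths $k,1,k-1,1$ and inner normals
\[ \rho_1=(2,-1),\quad \rho_2=(-3,-2),\quad \rho_3=(-2,-1),\quad \rho_4=(1,m). \]
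The inner normals of $\Delta$ are $(s_1,-1)$, $(s_2,-1)$, $(-s_3,1)$. The inequalities on the slopes imply that $Q\subseteq\Delta$, and that the three sides meet $Q$ only in $v_1$, $v_3$, $v_4$, respectively. Let $P_{ij}$ be the vertex of $\Delta$ between the sides of slopes $s_i$ and $s_j$. Then $\rho_1$ and $\rho_2$ are interior to the normal cone at $P_{12}$, while $\rho_3$ and $\rho_4$ are interior to the normal cones at $P_{23}$ and $P_{13}$.

\begin{lemma}\label{lem-polygon}
No translate of $\Delta$ or of $2\Delta$ is a lattice triangle, and $\Delta\cap\ZZ^2=Q\cap\ZZ^2$.
\end{lemma}

\begin{proof}
The function $\lambda(a,b)=b-2a$ equals $2k$ on the edge $v_1v_2$, and $\lambda(P_{12})=2k+h$ with $h>0$. Since $\Vol(\Delta)-\Vol(Q)=2$, we have $kh\le2$. The point $v_1$ lies on the side $P_{12}P_{13}$. The second coordinate of $P_{12}$ is at least $2k$, and that of $P_{13}$ lies between $-1$ and $0$. Therefore
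\[ 0<\lambda(P_{12})-\lambda(P_{13})<\frac2k\Big(1+\frac1{2k}\Big)<\frac12. \]
This proves the first claim.

It follows that adding a lattice point of $\Delta\smallsetminus Q$ to $Q$ and taking the convex hull would increase $\Vol$ by exactly $1$. Such a point lies at lattice distance one beyond $v_2v_3$ or $v_4v_1$, and beyond no other edge. The only candidates are $(1,2k-1)$ and $(k,-1)$. These are excluded by $s_2>-2$ and $s_3<0$.
\end{proof}

Put $u=x-2+x^{-1}$. Define monic polynomials $U,V\in\ZZ[t]$ of degree $k$ by
\[ U(u)=\frac{x^{k+1}-x^{-k-1}}{x-x^{-1}},\qquad V(u)=\frac{x^{k+1}+x^{-k}}{x+1}. \]
They satisfy $V(u)+(x-1)U(u)=x^{k+1}$, and
\[ V(0)=1,\qquad U(0)=k+1,\qquad U'(0)=\binom{k+2}{3}=kl(k+2). \]
The last number is prime to $6$. Consider the Laurent polynomial
\[ \xi=y^{-1}(1-y)^{2k}\Big((1-y)V(t)+(x-1)U(t)\Big),\qquad t=\frac{u}{(1-y)^2}. \]
Up to a change of coordinates, $\xi$ defines the curve $RT_4(m,m+1)$ of \cite{GGK3,Geography}. We check the properties that we need directly.

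Each term $u^i(1-y)^{2k-2i}$ vanishes to order $2k$ at $e$ and is supported in the triangle with vertices $(\pm k,0)$, $(0,2k)$, which lies in $Q$. Hence $\xi$ vanishes to order at least $m$ at $e$, and its exponents $(a,b)$ satisfy
\begin{equation}\label{eq-region}
b\ge-1,\qquad b-2a\le2k,\qquad 2a+b\le2k+1.
\end{equation}
The terms of $\xi$ on the three boundary lines of this region are, respectively,
\begin{equation}\label{eq-edges}
x^{k+1}y^{-1},\qquad -y^{2k}\,V(x^{-1}y^{-2}),\qquad xy^{2k-1}\,U(xy^{-2}).
\end{equation}
So the only term of $\xi$ outside $Q$ is $(k+1)xy^{2k-1}$. We also have
\begin{equation}\label{eq-restrict}
\xi(1,y)=y^{-1}(1-y)^m,\qquad \xi(x,1)=x^{-k}(x-1)^m.
\end{equation}

\begin{lemma}\label{lem-sections}
Over any ring $S$, the sections of $\delta$ are the polynomials $c\xi$ with $c\in S$ and $(k+1)c=0$.
\end{lemma}

\begin{proof}
A section is supported in $Q$ by Lemma~\ref{lem-polygon}. Subtract a multiple of $\xi$ to cancel its coefficient at $v_4$. By \eqref{eq-region}, the result has the form $g=\sum_{b=0}^{n-1}y^bg_b(x)$ with $n=m$, where $g_b$ is supported on $n-b$ consecutive exponents, and $g$ vanishes to order at least $n$ at $e$. Any such $g$ is zero, by induction on $n$. Indeed, $g(1,y)$ has degree less than $n$ and so is zero, and $g/(x-1)$ satisfies the same conditions with $n-1$ in place of $n$. Finally, $c\xi$ is supported in $Q$ if and only if $(k+1)c=0$.
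\end{proof}

\begin{lemma}\label{lem-C}
In characteristics $2$ and $3$, the polynomial $\xi$ has Newton polygon $Q$. It defines an irreducible curve $C\subseteq X$ of class $\delta$, which passes through all three $T$-fixed points.
\end{lemma}

\begin{proof}
By \eqref{eq-edges}, the coefficients at $v_1,\ldots,v_4$ are $-1,-1,U'(0),1$, so the Newton polygon is $Q$. Going around $Q$, three of the edge vectors have positive first coordinate, and the fourth is primitive. Hence $Q$ is not a nontrivial Minkowski sum of lattice polygons or segments, and $\xi$ is irreducible. Its order at $e$ is exactly $m$ by \eqref{eq-restrict}. The remaining claims hold because $Q$ meets each side of $\Delta$ and contains no vertex of $\Delta$.
\end{proof}

Distinct irreducible curves on the ray are disjoint, so $C$ is the only one through the fixed points. In particular the fan determines $m$, and different primes $m$ give different families. We write $iC$ for the subscheme defined by the functions that vanish to order at least $i$ along $C$.

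\subsection{The curve $\Gamma$}\label{sec-gamma}

By Lemma~\ref{lem-C}, the class $\delta$ is nef in characteristics $2$ and $3$, and hence in characteristic $0$. In these characteristics, every negative curve therefore lies on the ray. So does every component of an effective divisor on the ray, because it is orthogonal to $\delta$.

\emph{From now until the end of Section~\ref{sec-4}, assume that $X$ has a negative curve in characteristic $0$.} Among the classes on the ray that are effective in characteristic $0$, choose one, $\gamma$, of smallest multiplicity. Its sections are defined by linear equations over $\QQ$, so it has a section $f$ with coprime integer coefficients. By minimality, the divisor $\Gamma$ of $f$ is reduced and geometrically irreducible.

We need some covers of $X$. Let $M\supseteq\ZZ^2$ be a lattice in $\QQ^2$. It defines an isogeny $T'\to T$ with kernel $G$. Let $X'$ be the blowup along $G$ of the toric surface defined by $\Delta$ and $M$. When we work over $W$, the index of $\ZZ^2$ in $M$ will be prime to $p$. The finite map $X'\to X$ is then \'etale over $\Bl_eT$, and the remarks above on sheaves over $W_n$ apply to $X'$. We denote the preimages of curves by $\Gamma'$, $C'$, and so on, and use the same letter for a class and its pullback. The next two lemmas are over an algebraically closed field of characteristic $0$.

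\begin{lemma}\label{lem-connected}
The curve $\Gamma'$ is connected.
\end{lemma}

\begin{proof}
A connected component $Z$ satisfies $Z\cdot\delta=0$ and $Z^2=Z\cdot\Gamma'=0$. By the Hodge index theorem, it is numerically proportional to $\delta$. Thus its equation has the same order $\mu>0$ at all points of $G$, and is supported in a translate $\Theta$ of $(\mu/m)\Delta$. The group $G$ acts on the space of Laurent polynomials supported in $\Theta$ with order at least $\mu$ along $G$. An eigenvector, divided by a monomial, is a Laurent polynomial on $T$. It defines an effective class on $X$ of multiplicity $\mu$ whose product with $\delta$ is nonpositive. This class lies on the ray, so $\mu\ge\mu(\gamma)$ and $Z=\Gamma'$.
\end{proof}

The following is a variant of Ruppert's criterion for irreducibility \cite{Ruppert}.

\begin{lemma}\label{lem-forms}
Let $\omega=g_1\dlog x+g_2\dlog y$, where $g_1,g_2$ are Laurent polynomials on $T'$ supported in the triangle of $\gamma$. Suppose that $\omega/f$ is closed and has no pole along any exceptional curve of $X'$. Then $g_1/f$ and $g_2/f$ are constant.
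\end{lemma}

\begin{proof}
Let $f_i$ be the equations of the components $\Gamma_i$ of $\Gamma'$. The closed form $\omega/f$ has at most a simple pole along $\Gamma_i$, so it is logarithmic there, with a constant residue $c_i$. The coefficients of $\omega/f-\sum c_i\dlog f_i$ in the basis $\dlog x,\dlog y$ have no poles on the toric surface, and so they are constant. Taking residues along the exceptional curves, we see that $\sum c_i\Gamma_i$ is orthogonal to all of them. It is also orthogonal to $\delta$, hence numerically trivial. Since $\Gamma'$ is connected and $\Gamma'\cdot\Gamma_i=0$ for all $i$, Zariski's lemma shows that the $c_i$ are all equal. Therefore they are zero.
\end{proof}

\section{The reduction of $\Gamma$}\label{sec-3}

Let $p$ be $2$ or $3$. The reduction of $\Gamma$ mod $p$ is connected, by Zariski's connectedness theorem. Its components lie on the ray, so they are pairwise disjoint. Hence the reduction is $bD$ for an irreducible curve $D=V(\zeta)$ and an integer $b\ge1$. Let $\delta_D$ be the class of $D$, so that $\gamma=b\delta_D$. After multiplying $f$ by a monomial and a unit of $W$, we may assume that
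\[ f\equiv\zeta^b\pmod p. \]
Fix a cover $X'$ of degree prime to $p$. The curve $D'$ is reduced, and it is connected by Lemma~\ref{lem-connected}.

\begin{theorem}\label{thm-mult}
Let $N>0$. Suppose that the class $N\delta_D$ on $X'$ is Cartier along $D'$ and trivial on $D'$. Then $b$ divides $p^rN$ for some $r$.
\end{theorem}

This is analogous to Raynaud's theorem on the normal bundle of a multiple fibre in a regular arithmetic surface \cite{Raynaud}. In our case the closure of $\Gamma$ may be very singular. The idea of the proof is that if $b\nmid p^rN$, then the fractional power $f^{p^rN/b}$ has a pole along $D$. As $r$ grows, its polar part produces a differential form that contradicts Lemma~\ref{lem-forms}.

\subsection{Fractional powers}

We first bound the polar part by means of a differential equation, in the spirit of \cite{DR}.

\begin{lemma}\label{lem-power}
Let $\Lambda$ be a complete discrete valuation ring with uniformizer $p$. Let $\varphi\in\Lambda[z]$ be monic of degree $b$, congruent to $z^b$ mod $p$, and squarefree in $\Lambda[[z]]$. Assume that $b$ divides none of the numbers $c=p^rN$. For $p^r\ge b$, put $\sigma=c/b\in\ZZ_p$ and $\varphi^\sigma=z^c(\varphi/z^b)^\sigma$. Then
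\[ \varphi^\sigma=A+p^\kappa R, \]
where $A\in\Lambda[z]$, $\kappa\ge1$, and $R\in z^{-1}\Lambda[[z^{-1}]]$ is nonzero mod $p$. For each $n$, the pole order of $R$ mod $p^n$ is at most a number $t_n$ that does not depend on $r$.
\end{lemma}

\begin{proof}
If $\varphi^\sigma$ were a polynomial, then $(\varphi^\sigma)^b=\varphi^c$ would give $b\mid c$. Since $\varphi^\sigma\equiv z^c$ mod $p$, the decomposition exists.

Put $\psi=\varphi/z^b$. In any power of $\psi$ with exponent in $\ZZ_p$, the coefficient of $z^{-t}$ has $p$-adic order at least $t/b$. The equation $\varphi\,(\varphi^\sigma)'=\sigma\varphi'\varphi^\sigma$ shows that
\[ H=\varphi R'-\sigma\varphi'R=p^{-\kappa}(\sigma\varphi'A-\varphi A') \]
is a polynomial in $\Lambda[z]$ of degree at most $b-2$. Write $R\psi^{-\sigma}=\sum_{t\ge1}a_tz^{-t}$. The identity $(R\varphi^{-\sigma})'=H\varphi^{-\sigma-1}$ reads
\[ -\sum_{t\ge1}(c+t)a_tz^{-t-1}=z^{-b}H\psi^{-\sigma-1}. \]
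Therefore $\ord_p((c+t)a_t)\ge t/b-1$. If $t<p^r$ then $\ord_p(c+t)=\ord_p(t)$, and otherwise $c+t\le(N+1)t$. In both cases
\[ \ord_p(a_t)\ge t/b-1-\log_p\big((N+1)t\big). \]
This bound is independent of $r$ and tends to infinity with $t$. The claim now follows from $R=\psi^\sigma\sum a_tz^{-t}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-mult}}

Suppose that $b$ divides no $p^rN$. Fix $n$, take $r$ large compared with $n$, and let $c=p^rN$ and $\sigma=c/b$.

\smallskip
\emph{Step 1: the polar part.} Let $z$ be a Laurent polynomial over $W$ that lifts $\zeta$, and put
\[ F=z^c(f/z^b)^\sigma. \]
Modulo each power of $p$ this is a rational function. It does not change if $z$ is replaced by any other rational function that lifts $\zeta$. Away from $D$ we may choose this lift to be a local generator of $\cO(\delta_D)$. Hence $F$ is a regular section of $\cO(c\delta_D)$ outside $D$.

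The completed local ring of $X_W$ at the generic point of $D$ is $\Lambda[[z]]$, for a Cohen ring $\Lambda\supseteq W$. By Weierstrass preparation, $f=\epsilon\varphi$, where $\epsilon\equiv1$ mod $p$ and $\varphi\equiv z^b$ mod $p$ is monic of degree $b$. The polynomial $\varphi$ is squarefree, because the completion of a reduced excellent local ring is reduced. We have $F=\epsilon^\sigma\varphi^\sigma$, so Lemma~\ref{lem-power} applies. In particular, $F$ mod $p^\kappa$ is a global section of $\cO(c\delta_D)$. Lift it to sections $A_\alpha$ on affine open sets, and put
\[ R_\alpha=p^{-\kappa}(F-A_\alpha)\bmod p^n. \]
These sections are regular outside $D$, and their differences are regular. Their pole order along $D$ is at most $t_n$. Modulo $p$ they have a pole of order $i$, with $1\le i\le t_1$.

\smallskip
\emph{Step 2: a global function.} We now work on $X'$ over $W_n$. Let $J$ be the ideal of $D'$; it contains $p$. After refining the cover, the hypothesis gives local generators $\tau_\alpha$ of $\cO(N\delta_D)$ near $D'$ with $\tau_\alpha/\tau_\beta\in1+J$. Then $(\tau_\alpha/\tau_\beta)^{p^r}\in1+J^{r+1}$. At the generic points of $D'$ we have $J^{r+1}\subseteq(z^{t_n})$ once $r\ge t_n+n$. Hence the functions
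\[ h_\alpha=R_\alpha/\tau_\alpha^{p^r} \]
have regular differences. Since $H^1(X',\cO_{X'})=0$, there is a function $h$, regular outside $D'$, such that all $h-h_\alpha$ are regular.

\smallskip
\emph{Step 3: its differential.} From $f\,dF=\sigma F\,df$ we get
\[ f\,dR_\alpha=\sigma R_\alpha\,df+p^{-\kappa}\big(\sigma A_\alpha\,df-f\,dA_\alpha\big). \]
The last term is regular at the generic point of $D$. For large $r$, both $\sigma$ and $d(\tau_\alpha^{p^r})$ vanish mod $p^n$. Thus $\omega=f\,dh$ is regular at the generic points of $D'$. Since $h$ is regular outside $D'$, it follows that $\omega=g_1\dlog x+g_2\dlog y$ has these properties:
\begin{enumerate}
\item $g_1$ and $g_2$ are Laurent polynomials supported in the triangle of $\gamma$;
\item the form $\omega$ on $X'$ vanishes to order at least $\mu(\gamma)$ along each exceptional curve;
\item $f\,d\omega=df\wedge\omega$.
\end{enumerate}
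These conditions form a finite system of linear equations over $W$, which depends on neither $n$ nor $r$. By the Smith normal form, there is a fixed $\nu$ such that $p^\nu$ times any solution over $W_n$ lifts to a solution over $W$. By Lemma~\ref{lem-forms}, the form $p^\nu dh$ therefore has constant coefficients.

It follows that $p^\nu\,\partial h/\partial z$ is regular at a generic point of $D'$. But the coefficient of $z^{-i}$ in $h$ is a unit, so $p^n$ divides $p^\nu i$. This is false when $p^{n-\nu}>t_1$. \qed

\medskip
We will use the theorem in a form that refers only to the known curve $C$.

\begin{corollary}\label{cor-mult}
Let $N>0$. Suppose that the class $N\delta$ on $X'$ is Cartier and is trivial on $C'$. Then $\mu(\gamma)$ divides $p^rNm$ for some $r$.
\end{corollary}

\begin{proof}
If $D=C$, this is Theorem~\ref{thm-mult}. Otherwise $D$ and $C$ are disjoint and have linearly equivalent multiples. So some multiple $ap^rN\delta$, with $p\nmid a$, has a section that vanishes nowhere on $C'$. Put $j=p^rN$. The class of $j\delta$ in $\Pic(jC')$ is killed by $a$. It is also killed by a power of $p$, because it is trivial on $C'$. Hence it is zero.

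Since $H^1(X',\cO_{X'})=0$, a trivialization of $\cO(j\delta)$ on $jC'$ extends to a global section. Together with $\xi^j$, this section defines a morphism $X'\to\PP^1$ that contracts $D'$. Consider its Stein factorization. Since $D'$ is reduced and connected and $(D')^2=0$, the fibre that contains $D'$ is $N_DD'$ for some integer $N_D$. The class $N_D\delta_D$ of this fibre is Cartier and trivial on $D'$, and $j\delta$ is numerically an integer multiple of it. Now apply Theorem~\ref{thm-mult} to $N_D$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-4}

Write $[a]_3$ for the largest power of $3$ that divides $a$. Let $q_0\ge1$ be the largest power of $3$ with $2q_0<k$. We need two facts about line bundles near $C$. They are proved in Section~\ref{sec-6}.

\begin{lemma}\label{lem-two}
In characteristic $2$, there is an integer $a>0$ with $[a]_3\le q_0$ such that $aL_0$ is trivial on $C$.
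\end{lemma}

\begin{lemma}\label{lem-three}
In characteristic $3$, let $L$ be a Cartier class on the ray and let $q\le q_0$ be a power of $3$. If $qL$ is trivial on $(q+1)C$, then $L$ is a multiple of $3L_0$.
\end{lemma}

The reduction mod $2$ bounds the power of $3$ in the multiplicity of $\gamma$.

\begin{proposition}\label{prop-two}
We have $[\mu(\gamma)]_3\le q_0\,[\mu(L_0)]_3$.
\end{proposition}

\begin{proof}
The classes $mL_0$ and $\mu(L_0)\delta$ have the same multiplicity, and their triangles differ by a vector $v\in\QQ^2$. Choose $d>0$ prime to $3$ such that the order of $dv$ in $\QQ^2/\ZZ^2$ is a power of $3$. The lattice $M=\ZZ^2+\ZZ\,dv$ defines a cover $X'$ of odd degree, on which $d\mu(L_0)\delta=dmL_0$. By Lemma~\ref{lem-two}, we can apply Corollary~\ref{cor-mult} with $p=2$ and $N=ad\mu(L_0)$. The claim follows since $3\nmid m$.
\end{proof}

The reduction mod $3$ gives a line bundle that is trivial to high order along $C$. The last case in the proof is a version of the obstruction calculation in \cite[Section 4]{GGK}.

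\begin{proposition}\label{prop-three}
In characteristic $3$, there is a Cartier class $L$ on the ray, with $[\mu(L)]_3\le[\mu(\gamma)]_3$, such that one of the following holds:
\begin{enumerate}
\item $L$ is trivial on $iC$ for every $i$;
\item $L=j\delta$ for an integer $j\ge2$, and $L$ is trivial on $(j-1)C$.
\end{enumerate}
\end{proposition}

\begin{proof}
A class that is Cartier along $C$ is Cartier, because $C$ contains all the fixed points. If $D\ne C$, then $f$ vanishes nowhere on $C$, and (1) holds for $L=\gamma$.

Assume now that $D=C$, so that $\gamma=b\delta$. Let $N$ be the least positive integer such that $N\delta$ is Cartier and trivial on $C$. It exists because a line bundle of degree zero on an integral curve over $\overline\FF_3$ is torsion. By Theorem~\ref{thm-mult}, $b$ divides some $3^rN$. Hence every multiple $j$ of $N$ with $0<j\le b$ satisfies $j/[j]_3\ge b/[b]_3$, and so $[j]_3\le[b]_3$. It is therefore enough to find a Cartier class $L=j\delta$ with $0<j\le b$ that satisfies (1) or (2).

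Suppose that $b\delta$ has a section in characteristic $3$ that is not a multiple of $\xi^b$. Dividing it by the highest possible power of $\xi$, we get a section of some $j\delta$, with $0<j\le b$, whose divisor is disjoint from $C$. This gives (1).

It remains to treat the case where $\xi^b$ spans the sections of $b\delta$. Lift the section $\xi$ locally to sections $\xi_\alpha$ of $\cO(\delta)$ over $W$, and write $\xi_\alpha-\xi_\beta=3\theta_{\alpha\beta}$. With $3^v=[b]_3$, the binomial theorem gives
\[ \xi_\alpha^b-\xi_\beta^b\equiv3b\,\xi_\beta^{b-1}\theta_{\alpha\beta}\pmod{3^{v+2}}. \]
So the $\xi_\alpha^b$ glue to a section over $W_{v+1}$. This section generates all sections over $W_{v+1}$, since it does so mod $3$. Thus $f=c\,\xi_\alpha^b+3^{v+1}f_\alpha$ for a unit $c\in W$. Modulo $3$ we get
\begin{equation}\label{eq-cocycle}
f_\alpha-f_\beta=c'\,\xi^{b-1}\theta_{\alpha\beta}
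\end{equation}
with a constant $c'\ne0$.

If all $f_\alpha$ were divisible by $\xi^{b-1}$ mod $3$, then $\theta$ mod $3$ would be a coboundary, and $\xi$ would lift to a section of $\delta$ over $W_2$. This contradicts Lemma~\ref{lem-sections}, because $9\nmid k+1$. By \eqref{eq-cocycle}, the $f_\alpha$ therefore have a common order $b-j$ along $C$, where $2\le j\le b$. The local sections $g_\alpha=f_\alpha/\xi^{b-j}$ of $\cO(j\delta)$ are nonzero at the generic point of $C$, and their differences vanish to order at least $j-1$ along $C$.

Choose $n>0$ such that $nj\delta$ is Cartier. The $g_\alpha^n$ define a nonzero section of a line bundle of degree zero on $C$, so they vanish nowhere on $C$. Hence the $g_\alpha$ generate $\cO(j\delta)$ along $C$, and (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $L$ from Proposition~\ref{prop-three}. Write $L=qL_1$, where $q$ is a power of $3$ and $L_1$ is a multiple of $L_0$ but not of $3L_0$. By Proposition~\ref{prop-two}, we have $q\le q_0$.

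We claim that $L$ is trivial on $(q+1)C$. This is clear in case (1). In case (2), $\mu(L_1)=jm/q$ is an integer, so $q$ divides $j$. The lattice triangle of $L_1$ is a translate of $(j/q)\Delta$, so $j/q\ge3$ by Lemma~\ref{lem-polygon}. Thus $j-1\ge q+1$, which proves the claim.

By Lemma~\ref{lem-three}, $L_1$ is a multiple of $3L_0$. This contradiction shows that the assumption made in Section~\ref{sec-gamma} is false.
\end{proof}

\section{Proof of Theorem~\ref{thm-nagata}}\label{sec-5}

We first parametrize the triangles of Theorem~\ref{thm-main}, allowing real slopes. Let $\ell_1,\ell_2,\ell_3$ be the affine functions that vanish on the sides of slopes $s_1,s_2,s_3$ and have sum $m$. Let $A$ be the matrix whose rows are the linear parts of $\ell_1$ and $\ell_3$, and let $B$ be the matrix with columns $v_3-v_1$ and $v_3-v_4$. The area condition and the equation $\ell_2(v_3)=0$ become
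\begin{equation}\label{eq-quadric}
\det A=1,\qquad \operatorname{tr}(AB)=m.
\end{equation}
The matrix $A$ determines the triangle. The triangles of the theorem correspond to the rational points of an open subset $\Omega$ of the real solution set of \eqref{eq-quadric}.

\begin{lemma}\label{lem-param}
The set $\Omega$ is a nonempty surface, and its rational points are dense.
\end{lemma}

\begin{proof}
As the slopes tend to $(2,-2,-1/m)$, the number $\Vol(\Delta)$ tends to $m^2-1/4$. When $s_1\ge3$, the triangle contains $Q$ and $(-1,2k)$, so $\Vol(\Delta)>m^2$. By continuity, $\Omega$ is nonempty. We have $\det B=(k-1)(4k+1)>m^2/4$. Hence $A\mapsto AB$ identifies the solutions of \eqref{eq-quadric} with the $\operatorname{GL}_2(\RR)$-conjugacy class of a rational matrix with nonreal eigenvalues. This class is a surface, and the rational conjugates are dense in it.
\end{proof}

Take $m=11$. Call a positive integer $n$ \emph{good} if $nA$ is integral for some $A\in\Omega$. In that case $nA$ embeds $\ZZ^2$ in $\ZZ^2$ with index $n^2$, and it maps $\Delta$ to a translate of $mn$ times the standard triangle. Thus $X_\Delta=\PP^2/G$ with $|G|=n^2$. The pullback of $\delta$ to $\Bl_G\PP^2$ is numerically $m(nH-\sum E_g)$, where $H$ is the class of a line. By Theorem~\ref{thm-main}, the class $\delta$ is positive on every curve. So is its pullback under a finite map, and this gives \eqref{eq-nagata}. If $n$ is prime and $G$ is not cyclic, then $G$ is the full $n$-torsion subgroup and $X_\Delta\cong\PP^2$. This is impossible, because $\Bl_e\PP^2$ has a negative curve.

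It remains to show that all large $n$ are good. Multiples of good numbers are good. It is therefore enough to prove that every prime has a good power, and that all but finitely many primes are good.

The columns of $B$ are $(7,7)$ and $(-4,8)$. Hence $B=g_1\operatorname{diag}(84,1)g_2$ with $g_1,g_2\in\SL_2(\ZZ)$. Put $K=g_2Ag_1\operatorname{diag}(84,1)$. Then \eqref{eq-quadric} says that $K$ has trace $11$ and determinant $84$. The matrix $nA$ is integral if and only if $nK$ lies in the set $\mathcal I$ of integer matrices whose first column is divisible by $84$. This set is stable under conjugation by $\Gamma_0(84)$ and by $\operatorname{diag}(1,-1)$. It contains
\[ K_0=\begin{pmatrix}0&-1\\84&11\end{pmatrix}. \]
The conjugacy class of $K_0$ has two components, which are exchanged by $\operatorname{diag}(1,-1)$. So we may assume that $\Omega$ meets the component of $K_0$. Sending a matrix to its fixed point identifies this component, $\SL_2(\RR)$-equivariantly, with the upper half plane $\mathbb H$. Let $z_0$ be the fixed point of $K_0$.

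Let $\ell$ be any prime. The matrices $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\84a&1\end{smallmatrix}\right)$ with $a\in\ZZ[1/\ell]$ generate a dense subgroup of $\SL_2(\RR)$. Conjugation by this subgroup preserves $\mathcal I\otimes\ZZ[1/\ell]$. Some element of it moves $K_0$ into $\Omega$, and so a power of $\ell$ is good.

Now let $\ell\nmid84$ and $g=\left(\begin{smallmatrix}1&j\\0&\ell\end{smallmatrix}\right)$, with $0\le j<\ell$. The matrix $\ell g^{-1}$ is integral and upper triangular, so $\ell\,gK_0g^{-1}\in\mathcal I$. The fixed point of $gK_0g^{-1}$ is $(z_0+j)/\ell$. We use the equidistribution of Hecke points \cite{COU}: for fixed $z_0\in\mathbb H$, the $\ell+1$ points
\[ \ell z_0,\qquad (z_0+j)/\ell\quad(0\le j<\ell) \]
become equidistributed in $\Gamma_0(84)\backslash\mathbb H$, with respect to the hyperbolic measure, as the prime $\ell$ tends to infinity. For large $\ell$, one of the points $(z_0+j)/\ell$ is therefore $\Gamma_0(84)$-equivalent to a point of $\Omega$. Hence $\ell$ is good. \qed

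\section{Computations}\label{sec-6}

We now prove Lemmas~\ref{lem-two} and~\ref{lem-three}.

\subsection{The normalization of $C$}

Let $p$ be $2$ or $3$. Let $Y$ be the blowup at $e$ of the toric surface of $Q$, with its $T$-fixed points removed. This is a smooth surface with boundary divisors $B_1,\ldots,B_4$, which correspond to $\rho_1,\ldots,\rho_4$. The natural morphism $Y\to X$ contracts $B_1$ and $B_2$ to the fixed point of $P_{12}$. It contracts $B_3$ and $B_4$ to the fixed points of $P_{23}$ and $P_{13}$.

The polynomial $\xi$ defines a complete irreducible curve $\widetilde C\subseteq Y$. Since $Q$ has lattice perimeter $m$, we have
\[ \widetilde C^2=\Vol(Q)-m^2=-2,\qquad K_Y\cdot\widetilde C=0. \]
So $\widetilde C\cong\PP^1$, and its ideal $I$ satisfies $I^j/I^{j+1}\cong\cO(2j)$. The map $\widetilde C\to C$ is an isomorphism away from the three fixed points. The curve $\widetilde C$ meets each of $B_2$ and $B_4$ transversally in one $\FF_p$-point. By \eqref{eq-edges}, it meets $B_1$ in the zeros of $V(t)$, and $B_3$ in the zeros of $U(t)/t$.

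\subsection{Proof of Lemma~\ref{lem-two}}

The pullback of $\cO(L_0)$ to $\widetilde C$ has degree zero, so it has a generator $\psi$ defined over $\FF_2$. At a boundary point of $\widetilde C$, divide $\psi$ by the monomial that generates $\cO(L_0)$ at the corresponding fixed point of $X$. The value is a nonzero element of the residue field. Let $a_0$ be the least common multiple of the orders of these values. The corresponding values of $\psi^{a_0}$ all equal $1$. For large $i$, the local expressions of $\psi^{2^ia_0}$ are then congruent to $1$ modulo the conductor of $\widetilde C\to C$. Hence $2^ia_0L_0$ is trivial on $C$, and it remains to bound $[a_0]_3$.

The zeros of $V$ have the form $x+x^{-1}$ with $x^m=1$. Since $m$ is prime, $2^k\equiv\pm1$ mod $m$, so these zeros lie in $\FF_{2^k}$. As $k$ is odd, $3\nmid2^k-1$.

The zeros of $U$ have the form $x+x^{-1}$ with $x^{3l}=1$. If $l=1$, they lie in $\FF_2$. Otherwise $l\ge7$, and they lie in $\FF_{2^d}$, where $d$ is the exponent of $(\ZZ/3l)^\times$. Since $l$ is prime to $6$, we have $[d]_3\le(l-1)/2$. Thus
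\[ 2\,[2^d-1]_3\le6\,[d]_3\le3(l-1)<k. \]
In both cases $[a_0]_3\le q_0$. \qed

\subsection{Proof of Lemma~\ref{lem-three}}

We compute the first-order obstruction to trivializing $L$ along $C$, as in Ueda's theory \cite{Ueda}, and show that it survives taking $q$-th powers. Let $L$ have multiplicity $\mu$ and lattice triangle with vertices $w_{12},w_{23},w_{13}$. The pullback of $\cO(L)$ to $Y$ is generated near $B_i$ by the monomial $\chi^{w_i}$, where
\[ w_1=w_2=w_{12},\qquad w_3=w_{23},\qquad w_4=w_{13}. \]

Since $3\nmid m$, the polynomial $V$ has $k$ distinct zeros. The identity
\[ U(u)=u(u+4)\Big(\frac{x^{2l}-x^{-2l}}{x-x^{-1}}\Big)^3 \]
and $3\nmid l$ show that $-4$ is a simple zero of $U$. So $\widetilde C$ meets $B_1$ transversally in $k$ points, and it has at least one transversal intersection with every $B_i$.

\smallskip
\emph{Step 1: logarithmic forms.} By \eqref{eq-restrict}, the strict transforms of $x=1$ and $y=1$ are disjoint from $\widetilde C$. Hence $r=(y-1)/(x-1)$ is regular at the points of $\widetilde C\cap E$. Consider the forms
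\[ \omega_1=\dlog(x-1),\qquad \omega_2=dr+(1-r)\dlog y,\qquad \omega_3=\dlog(1-y^{-1}). \]
Near $\widetilde C$ they have at most logarithmic poles along $E$ and the $B_i$. The table lists their coefficients in the basis $\dlog x,\dlog y$, the constant values of these coefficients on each $B_i$, and their residues along $E$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|ccc|c}
 &\text{coefficients}&B_1&B_2,\ B_3&B_4&E\\ \hline
\omega_1&\big(\frac{x}{x-1},\,0\big)&(0,0)&(1,0)&(0,0)&1\\
\omega_2&\big(\frac{1-y}{u},\,\frac{x}{x-1}\big)&(0,0)&(0,1)&(0,0)&0\\
\omega_3&\big(0,\,\frac1{y-1}\big)&(0,0)&(0,0)&(0,-1)&1
\end{array}
\]
The residue along $B_i$ is the pairing of the value on $B_i$ with $\rho_i$.

Since $\rho_2,\rho_3$ is a basis of $\ZZ^2$, there is a vector $c=(c_1,c_2)\in\FF_3^2$ with
\[ \langle\rho_2,c\rangle=0,\qquad\langle\rho_3,c\rangle=\langle\rho_3,w_{23}-w_{12}\rangle. \]
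Put
\[ \omega=\dlog\chi^{w_{12}}+c_1\omega_1+c_2\omega_2+(\mu-c_1)\omega_3. \]
Its values on the boundary divisors are
\begin{equation}\label{eq-values}
\omega(B_1)=w_{12},\quad \omega(B_2)=\omega(B_3)=w_{12}+c,\quad \omega(B_4)=w_{12}-(0,\mu-c_1).
\end{equation}

\smallskip
\emph{Step 2: a generator on $2\widetilde C$.} Since $L$ has degree zero on $\widetilde C$ and $H^1(I/I^2)=0$, the sheaf $\cO(L)$ has a generator $\psi$ on $2\widetilde C$. The form $\dlog\psi$ is a well-defined section of $\Omega_Y^1(\log(E+\sum B_i))|_{\widetilde C}$. By construction, $\omega$ has the same residues along $E,B_1,B_2,B_3$ as the logarithmic derivative of a local generator of $\cO(L)$. Therefore $\dlog\psi-\omega$ is a section of the middle term in the exact sequence
\[ 0\to I/I^2\xrightarrow{\ d\ }\Omega^1_Y(\log B_4)|_{\widetilde C}\to\Omega^1_{\widetilde C}(B_4\cap\widetilde C)\to0. \]
The last sheaf is $\cO(-1)$. Hence $\dlog\psi-\omega=dg$ for some $g\in H^0(I/I^2)$. Replacing $\psi$ by $(1-g)\psi$, we may assume that $\dlog\psi=\omega$ on $\widetilde C$.

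Consider a point where $\widetilde C$ meets $B_i$ transversally. A local equation $z$ of $\widetilde C$ is a coordinate on $B_i$, and we can write
\[ (\psi/\chi^{w_i})|_{B_i}\equiv a(1+\kappa z)\pmod{z^2},\qquad a\ne0. \]
At this point, $\kappa\,dz$ is the value of the invariant form on $B_i$ defined by the vector $\omega(B_i)-w_i\in\rho_i^\perp\otimes\FF_3$. Thus
\begin{equation}\label{eq-kappa}
\kappa=0\quad\Longleftrightarrow\quad\omega(B_i)\equiv w_i\pmod3.
\end{equation}
In particular, $\kappa=0$ at all $k$ points of $\widetilde C\cap B_1$.

\smallskip
\emph{Step 3: the $q$-th power.} The section $\psi^q$ is well defined modulo $I^{2q}$, so it generates $\cO(qL)$ on $(q+1)\widetilde C$. The hypothesis of the lemma gives a second generator $\phi$, pulled back from $(q+1)C$. Since $B_i$ is contracted in $X$, the restriction of $\phi/\chi^{qw_i}$ to $B_i$ is constant modulo $z^{q+1}$.

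Scale $\phi$ so that the function $\phi/\psi^q$ equals $1$ on $\widetilde C$. Suppose that it is not $1$ on $(q+1)\widetilde C$. Then the leading term of $\phi/\psi^q-1$ is a nonzero section of $I^j/I^{j+1}\cong\cO(2j)$, for some $j\le q$. By Step 2, this section vanishes at the $k$ points of $\widetilde C\cap B_1$. This is impossible, because $2q<k$. Hence $\phi=\psi^q$.

It follows that $\kappa^q=0$ at every transversal intersection of $\widetilde C$ with the boundary. By \eqref{eq-values} and \eqref{eq-kappa}, the divisors $B_2$, $B_3$, $B_4$ give in turn
\[ c\equiv0,\qquad w_{23}\equiv w_{12},\qquad w_{13}\equiv w_{12}-(0,\mu)\pmod3. \]
Since $L$ lies on the ray,
\[ \mu^2=|\det(w_{23}-w_{12},\,w_{13}-w_{12})|\equiv0\pmod3. \]
So $3$ divides $\mu$, and the three vertices are congruent mod $3$. Hence $L$ is three times a Cartier class on the ray. \qed

\end{document}
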